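\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\dd}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{MainThm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\title{Unit conormals of local 2-braids and the degree of the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Dattin proved that a local 2-braid in a thickened surface is
determined by the Legendrian isotopy class, with fixed boundary, of its unit
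conormal. We give a short finite-dimensional proof. After lifting the braids to
the plane and closing them up, it suffices to show that the conormals of two
curves with non-zero linking number cannot be pulled apart. We obtain this from
an explicit generating family, one ordinary differential equation, and the
degree of the Gauss map.
\end{abstract}

A submanifold $K\subset M$ has a unit conormal $\La_K\subset ST^*M$, which moves
by a Legendrian isotopy when $K$ moves by a smooth one. For knots in $\RR^3$ the
converse holds up to mirror image \cite{She19,ENS18}. Dattin \cite{Dat22}
obtained a converse for a class of submanifolds with boundary, the local
2-braids, by developing Legendrian homology in the sutured contact manifolds of
\cite{CGHH11}. The purpose of this paper is to prove his theorem on braids by
elementary means. The only result of contact topology that we quote is the
isotopy extension theorem.

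\subsection*{Setting}

\paragraph{Local 2-braids.}
Let $I=[-1,1]$ and let $\Si$ be a connected oriented surface without boundary;
this includes the closed surfaces of genus $g$ considered in \cite[\S5]{Dat22}.
Fix a disk $D\subset\Si$, identified with the closed unit disk of $\CC$. Our
2-braids lie in $I\times\Si$, end on $\dd I\times\{\pm\frac12\}$, and are
vertical near their ends. Two of them are \emph{equivalent} if they are isotopic
through such braids. Given a smooth function $\eta:I\to[0,1]$ equal to $0$ near
$-1$ and to $1$ near $1$, the $k$-th power of the half twist $\sigma$ is
represented by
\[
B_k=\big\{\big(u,\pm\tfrac12e^{i\pi k\eta(u)}\big):u\in I\big\}\subset I\times D .
\]
As in \cite[\S5.1]{Dat22}, the \emph{local} braids are the powers of $\sigma$,
that is, the braids equivalent to some $B_k$.

\paragraph{Their conormals.}
The unit conormal $\La_B\subset ST^*(I\times\Si)$ of a 2-braid consists of two
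Legendrian cylinders, whose four boundary circles do not depend on $B$. It
becomes a sutured Legendrian once a neighbourhood of the dividing set of the
boundary is cut out of $ST^*(I\times\Si)$. We simply glue this neighbourhood
back (Section~\ref{ssec.sutured}), and make no other use of the sutured
structure.

\subsection*{Main results}

\begin{MainThm}[{Dattin, \cite[Theorem 5]{Dat22}}]\label{thm.braids}
Let $B$ and $B'$ be local 2-braids in $I\times\Si$. Suppose that an isotopy of
sutured Legendrians with fixed boundary joins $\La_B$ to $\La_{B'}$. Then $B$ is
equivalent to $B'$.
\end{MainThm}

We deduce it from a statement about closed curves.

\begin{MainThm}\label{thm.link}
Let $K_1\sqcup K_2\subset\RR^3$ be a two-component link. Suppose that its unit
conormal is Legendrian isotopic to that of a link whose two components lie
strictly on opposite sides of a plane. Then $\lk(K_1,K_2)=0$.
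\end{MainThm}

Here is the idea. If $\gamma_i$ parametrises $K_i$, the function
$\ip{q}{\gamma_1(\theta_1)-\gamma_2(\theta_2)}$ on $S^2\times T^2$ is negative
on the graph of the Gauss map $T^2\to S^2$. After adding a quadratic form in
auxiliary variables, this function can be deformed along the isotopy. As the two
Legendrians stay disjoint, $0$ stays a regular value, and the graph can be
carried along inside the negative region. Once the two curves are far apart in a
direction $n$, this forces the deformed Gauss map to miss $n$, so its degree is
zero.

\subsection*{Relation to other works}

\paragraph{Sutured Legendrian homology.}
The proof in \cite{Dat22} constructs cylindrical and wrapped homologies from
holomorphic curves, proves their invariance, and computes the exact triangle
relating them. We neither use nor reprove these constructions. From that proof
we borrow two reductions: passing to the universal cover of $\Si$, and composing
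with the inverse of one of the braids.

\paragraph{Conormals of links.}
The case of Theorem~\ref{thm.link} that we need compares the torus links
$T(2,2\ell)$ with the unlink. It also follows from Shende's theorem that the
conormal determines the link group \cite{She19}, which rests on the sheaf
quantisation of contact isotopies \cite{GKS12}; see \cite[\S7.1]{AENV14} for
related computations in knot contact homology. Our contribution is the proof by
a degree argument, together with the reduction of Theorem~\ref{thm.braids} to
closed links.

\paragraph{Generating families.}
The tools are classical. Lemma~\ref{lem.family} is a weak form of Chekanov's
persistence theorem \cite{Che96} (see also \cite{Cha95,EG98} and
\cite[Theorem 8]{CFP10}); we include a full proof, by Chaperon's method of broken
geodesics \cite{Cha84}. Generating families were applied to $ST^*\RR^n$, viewed
as $J^1(S^{n-1})$, by Colin--Ferrand--Pushkar \cite{CFP10} and
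Chernov--Nemirovski \cite{CN10}. Studying a two-component Legendrian link through
the difference of two generating families is an idea of Traynor \cite{Tra01},
and pushing a cycle inside a sublevel set is the mechanism behind Viterbo's
min-max values \cite{Vit92}. Our argument needs no uniqueness theorem for
generating families, no transversality, and no computation of homology.

\subsection*{Organisation}

Section~\ref{sec.prelim} lists the standard facts that we use. In
Section~\ref{sec.link} we construct the generating family and prove
Theorem~\ref{thm.link}. Section~\ref{sec.braids} deduces
Theorem~\ref{thm.braids}.

\section{Contact isotopies and linking numbers}\label{sec.prelim}

\subsection{Contact isotopies}\label{ssec.contact}

We identify $ST^*\RR^3$ with $\RR^3_x\times S^2_q$, with contact form
$\alpha=\ip{q}{dx}$. The unit conormal of a knot $K$, parametrised by
$\gamma:S^1\to\RR^3$, is
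\[
\La_K=\{(\gamma(\theta),q):\ip{q}{\gamma'(\theta)}=0\}.
\]
Legendrian isotopies are always through embedded submanifolds.

\begin{prop}[{Isotopy extension, \cite[Theorem 2.6.2]{Gei08}}]\label{prop.ext}
For every isotopy $(\La_s)_{s\in[0,1]}$ of closed Legendrians in $ST^*\RR^3$,
there is a compactly supported contact isotopy $\phi_s$ with $\phi_0=\Id$ and
$\phi_s(\La_0)=\La_s$.
\end{prop}

Write $\phi_s(x,q)=(X,Q)$ and $\phi_s^*\alpha=\rho_s\alpha$, with $\rho_s>0$.
The \emph{homogeneous lift} of $\phi_s$ is the isotopy of
$\RR^3_x\times(\RR^3_p\setminus0)$ given by
\[
\Phi_s(x,rq)=\big(X,\,rQ/\rho_s(x,q)\big),\qquad r>0 .
\]
It preserves the form $\ip{p}{dx}$, commutes with positive scalings of $p$, and
is the identity for $|x|$ large.

\subsection{Degree and linking number}

A proper map between connected oriented manifolds of the same dimension has a
degree. The degree is invariant under proper homotopy, and vanishes if the map
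is not onto. For disjoint knots $K_1,K_2$ parametrised by $\gamma_1,\gamma_2$,
the \emph{Gauss map}
\[
G:T^2\to S^2,\qquad
G(\theta_1,\theta_2)=
\frac{\gamma_2(\theta_2)-\gamma_1(\theta_1)}{|\gamma_2(\theta_2)-\gamma_1(\theta_1)|}
\]
has degree $\pm\lk(K_1,K_2)$, see \cite[\S5.D]{Rol76}.

\section{Generating families and conormals of links}\label{sec.link}

We consider smooth families of functions $a_s$ on $C\times\RR^m_y\times\RR^m_z$,
where $C$ is a closed Riemannian manifold and $s$ runs over a compact interval.
Such a family is called \emph{$C^1$-bounded} if $a_s$, $\dd_sa_s$ and
$\nabla a_s$ are uniformly bounded, for the product metric.

\subsection{A generating family along the isotopy}

Below, $\nabla_q$ denotes the gradient along $S^2$, seen as a vector of $\RR^3$
orthogonal to $q$.

\begin{lem}\label{lem.family}
Let $(\La_s)_{s\in[0,1]}$ be a Legendrian isotopy in $ST^*\RR^3$, starting at
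the unit conormal of a knot $\gamma:S^1\to\RR^3$. For some $m$, there are
functions on $S^2\times S^1\times\RR^m\times\RR^m$ of the form
\[
F_s(q,\theta,y,z)=\ip{q}{\gamma(\theta)}+|y|^2-|z|^2+b_s(q,\theta,y,z)
\]
such that
\begin{enumerate}
\item[(i)] the family $b_s$ is $C^1$-bounded, and $b_0=0$;
\item[(ii)] wherever $\dd_\theta F_s$, $\dd_yF_s$ and $\dd_zF_s$ all vanish, the
point $x=F_s\,q+\nabla_qF_s$ satisfies $(x,q)\in\La_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi_s$ be the homogeneous lift of an isotopy given by
Proposition~\ref{prop.ext}.

\medskip\noindent\emph{First step: cutting the isotopy.}
For $1\le j\le N$, let $\Phi_{s,j}=\Phi_{js/N}\circ\Phi_{(j-1)s/N}^{-1}$, and
write $\Phi_{s,j}(x,p)=(X,P)$. By compactness and homogeneity, we can fix $N$ so
large that $\|\dd_pP-\Id\|\le\frac12$ everywhere, for all $s$ and $j$. For fixed
$x$, the map $p\mapsto P-p$, extended by $0$ at the origin, is then a
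contraction of $\RR^3$. Hence $p\mapsto P$ is a diffeomorphism of
$\RR^3\setminus0$, and we may use $(x,P)$ as coordinates instead of $(x,p)$. Set
\[
h_{s,j}(x,P)=\ip{P}{X-x}.
\]
This function is smooth in $(s,x,P)$, and vanishes if $s=0$ or if $|x|$ is
large. Since $\ip{P}{dX}=\ip{p}{dx}$, we have
$dh_{s,j}=\ip{p-P}{dx}+\ip{X-x}{dP}$. Therefore, for $P\ne0$,
\begin{equation}\label{eq.step}
(x,p)=\Phi_{s,j}^{-1}(X,P)\iff
\begin{cases}
p=P+\dd_xh_{s,j}(x,P),\\
X=x+\dd_Ph_{s,j}(x,P).
\end{cases}
\end{equation}

\medskip\noindent\emph{Second step: the formula.}
Again by compactness and homogeneity, there is $c>1$ such that every
$\Phi_{s'}\circ\Phi_s^{-1}$ changes $|p|$ by a factor in $[1/c,c]$. Choose a
smooth function $\chi$ with compact support in $\RR^3\setminus0$, equal to $1$
near $\{1/c\le|P|\le c\}$. The functions $\tilde h_{s,j}=\chi(P)h_{s,j}$ are
smooth on $\RR^3\times\RR^3$, and supported in a common compact set. For
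$x_1,p_1,\dots,x_N,p_N\in\RR^3$, and with the convention $p_{N+1}=q$, define
\begin{equation}\label{eq.F}
F_s=\ip{p_1}{\gamma(\theta)}
+\sum_{j=1}^N\Big(\ip{p_{j+1}-p_j}{x_j}+\tilde h_{s,j}(x_j,p_{j+1})\Big).
\end{equation}
For each $(q,\theta)$, make the affine change of variables
\[
x_j-\gamma(\theta)=y_j+z_j,\qquad p_{j+1}-p_j=y_j-z_j\qquad(1\le j\le N).
\]
It puts $F_s$ in the announced form, with $m=3N$ and
$b_s=\sum_j\tilde h_{s,j}(x_j,p_{j+1})$. The $x_j$ and $p_j$ have bounded
derivatives with respect to $(q,\theta,y,z)$, so (i) holds.

\medskip\noindent\emph{Third step: the critical points.}
Property (ii) is unaffected by a change of variables that preserves $q$, so we
check it on \eqref{eq.F}. Suppose that the derivatives of $F_s$ in $\theta$,
$x_1,p_1,\dots,x_N,p_N$ vanish, and define
$x_{N+1}=x_N+\dd_P\tilde h_{s,N}(x_N,q)$. The derivatives in $p_1$ and $\theta$
give
\begin{equation}\label{eq.start}
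x_1=\gamma(\theta),\qquad\ip{p_1}{\gamma'(\theta)}=0 .
\end{equation}
The others, with the definition of $x_{N+1}$, give for $1\le j\le N$
\begin{equation}\label{eq.crit}
p_j=p_{j+1}+\dd_x\tilde h_{s,j}(x_j,p_{j+1}),\qquad
x_{j+1}=x_j+\dd_P\tilde h_{s,j}(x_j,p_{j+1}).
\end{equation}
We claim that $(x_{j+1},p_{j+1})=\Phi_{js/N}\circ\Phi_s^{-1}(x_{N+1},q)$ for
$0\le j\le N$. This is clear for $j=N$. If it holds for some $j\ge1$, then
$|p_{j+1}|\in[1/c,c]$, so $\tilde h_{s,j}=h_{s,j}$ near $(x_j,p_{j+1})$. By
\eqref{eq.step} and \eqref{eq.crit} we get
$(x_j,p_j)=\Phi_{s,j}^{-1}(x_{j+1},p_{j+1})$, which is the claim for $j-1$.

For $j=0$ the claim says that $p_1\neq0$ and $\Phi_s(x_1,p_1)=(x_{N+1},q)$. By
\eqref{eq.start} the point $(x_1,p_1/|p_1|)$ lies in $\La_0$, so
$(x_{N+1},q)\in\La_s$. Moreover
$\tilde h_{s,j}(x_j,p_{j+1})=\ip{p_{j+1}}{x_{j+1}-x_j}$, so the $j$-th term of
the sum in \eqref{eq.F} equals $\ip{p_{j+1}}{x_{j+1}}-\ip{p_j}{x_j}$. The sum
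telescopes, and $F_s=\ip{q}{x_{N+1}}$. Finally, differentiating \eqref{eq.F} in
$q$ shows that $\nabla_qF_s$ is the projection of $x_{N+1}$ to $q^\perp$. Thus
$F_s\,q+\nabla_qF_s=x_{N+1}$, which proves (ii).
\end{proof}

\subsection{Following the negative region}

The next lemma is a version of the usual deformation lemma.

\begin{lem}\label{lem.flow}
On $E=C\times\RR^m\times\RR^m$, let $f_s=|y|^2-|z|^2+a_s$ for $s\in[s_0,s_1]$,
where $a_s$ is $C^1$-bounded. Suppose that $0$ is a regular value of every
$f_s$. Then there is an isotopy $\psi_s$ of $E$, with $\psi_{s_0}=\Id$ and
uniformly bounded speed, which maps $\{f_{s_0}<0\}$ into $\{f_s<0\}$.
\end{lem}

\begin{proof}
The function $w_s=f_s^2+|\nabla f_s|^2$ is positive, and tends to infinity with
$|y|+|z|$, uniformly in $s$. So it has a positive lower bound. The vector field
\[
Y_s=-\frac{\dd_sf_s}{w_s}\,\nabla f_s
\]
has norm at most $|\dd_sa_s|/\sqrt{w_s}$. It is therefore bounded, and
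integrates to an isotopy $\psi_s$. Along a trajectory,
\[
\frac{d}{ds}f_s=\dd_sf_s\Big(1-\frac{|\nabla f_s|^2}{w_s}\Big)
=\Big(\frac{f_s\,\dd_sf_s}{w_s}\Big)f_s .
\]
The value $v(s)$ of $f_s$ on the trajectory thus solves an equation
$v'=\kappa(s)v$ with $\kappa$ continuous, so its sign is constant.
\end{proof}

\subsection{Vanishing of the linking number}

\begin{proof}[Proof of Theorem~\ref{thm.link}]
Write the isotopy as $\La^1_s\sqcup\La^2_s$, $s\in[0,1]$, where $\La^i_s$ goes
from $\La_{K_i}$ to $\La_{K_i'}$. As a plane separates $K_1'$ from $K_2'$, there
is $n\in S^2$ such that
\begin{equation}\label{eq.sep}
\ip{n}{x^1-x^2}>0\qquad\text{for all }x^1\in K_1',\ x^2\in K_2'.
\end{equation}
Let $F^i_s(q,\theta_i,y^i,z^i)$ be given by Lemma~\ref{lem.family} for
$\La^i_s$. Put $\theta=(\theta_1,\theta_2)$, $y=(y^1,z^2)$ and $z=(z^1,y^2)$, and
let $m$ now denote the dimension of $y$ and of $z$. On
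$E=S^2\times T^2\times\RR^m\times\RR^m$, consider
\[
f_s=F^1_s-F^2_s=|y|^2-|z|^2+a_s,\qquad s\in[0,1].
\]
The family $a_s$ is $C^1$-bounded, and
$a_0=\ip{q}{\gamma_1(\theta_1)-\gamma_2(\theta_2)}$. Fix $R>\sup|a_1|$ and
continue the family by
\[
f_{1+r}=f_1+r\ip{q}{n},\qquad r\in[0,R],
\]
which amounts to translating $K_1'$ by $rn$.

\medskip\noindent\emph{Zero is always a regular value.}
Suppose that $f_s$ and its differential vanish at some point, with $s\le1$.
Property (ii) applies there to both $F^1_s$ and $F^2_s$. It gives points
$(x^i,q)\in\La^i_s$ with
\[
x^1-x^2=f_s\,q+\nabla_qf_s=0,
\]
contradicting $\La^1_s\cap\La^2_s=\emptyset$. For $s=1+r$, the same argument and
the identity $\ip{q}{n}q+\nabla_q\ip{q}{n}=n$ give points $x^i\in K_i'$ with
$x^1-x^2+rn=0$, contradicting \eqref{eq.sep}.

We can therefore apply Lemma~\ref{lem.flow} on $[0,1]$ and then on $[1,1+R]$.
We get a continuous path of diffeomorphisms $\psi_s$ of $E$, starting at the
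identity, which move points by a uniformly bounded distance and map $\{f_0<0\}$
into $\{f_s<0\}$.

\medskip\noindent\emph{The degree.}
Let $G$ be the Gauss map of $(K_1,K_2)$, and define
\begin{align*}
\iota&:T^2\times\RR^m\to E, & \iota(\theta,z)&=(G(\theta),\theta,0,z),\\
\pr&:E\to S^2\times\RR^m, & \pr(q,\theta,y,z)&=(q,z).
\end{align*}
The maps $G_s=\pr\circ\psi_s\circ\iota$ change $z$ by a uniformly bounded
amount, so they form a proper homotopy starting at $G_0=G\times\Id$. We have
\[
f_0\circ\iota=-|\gamma_1(\theta_1)-\gamma_2(\theta_2)|-|z|^2<0,
\]
so $f_{1+R}<0$ on the image of $\psi_{1+R}\circ\iota$. On the other hand,
$f_{1+R}=|y|^2+a_1+R>0$ on $\pr^{-1}(n,0)$. Hence $G_{1+R}$ misses the point
$(n,0)$, and
\[
\pm\lk(K_1,K_2)=\deg G=\deg G_0=\deg G_{1+R}=0.\qedhere
\]
\end{proof}

\section{Conormals of local 2-braids}\label{sec.braids}

\subsection{Changing the boundary condition}\label{ssec.sutured}

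Say that two conormals of braids are \emph{isotopic rel $\dd$} if they are
joined by a Legendrian isotopy in $ST^*(I\times\Si)$ which is constant near the
boundary. Equivalent braids have this property: take the conormals of the
intermediate braids.

The hypothesis of Theorem~\ref{thm.braids} also provides such an isotopy, as we
see by recalling the definitions of \cite[\S\S2.2, 2.4, 2.5]{Dat22}. The sutured
manifold $V$ is the complement in $ST^*(I\times\Si)$ of a small neighbourhood of
the dividing set $\dd I\times ST^*\Si$, with the restricted contact structure
and a suitable contact form. The sutured conormal is $\La_B\cap V$. A sutured
Legendrian coincides near $\dd V$ with the cylinder over its boundary. So a
sutured isotopy with fixed boundary glues smoothly to the fixed piece
$\La_B\setminus V=\La_{B'}\setminus V$, and gives an isotopy rel $\dd$.

\begin{rmk}
One may also allow isotopies in the completion of $V$ that are constant outside
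a compact set. On the ends and on a collar of $\dd V$, the contact form is, up
to a constant factor, $dt+\beta$ with $\beta$ a Liouville form, and both
conormals lie in $\{t=0\}$. The contact Hamiltonian $t$ generates the sum of
$t\dd_t$ and the Liouville field. Cut it off inside the collar. It still
vanishes on both conormals, so its flow preserves them, and in negative time
this flow brings the support of the isotopy into the interior of $V$.
\end{rmk}

\subsection{Passing to the universal cover}

\begin{lem}\label{lem.lift}
Assume that $\Si$ is not a sphere. If $\La_{B_k}$ and $\La_{B_{k'}}$ are
isotopic rel $\dd$ in $ST^*(I\times\Si)$, then they are also isotopic rel $\dd$
in $ST^*(I\times\CC)$.
\end{lem}

\begin{proof}
The universal cover of $\Si$ is a plane. Identify it with $\CC$ so that, on the
unit disk, the covering map is the chosen parametrisation of $D$. The induced
map $ST^*(I\times\CC)\to ST^*(I\times\Si)$ is a covering and a local
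contactomorphism. Lift the isotopy of the two cylinders, starting from the
conormal of $B_k\subset I\times\CC$. The lifts are Legendrian, constant near the
boundary, and embedded because their projections are. At the end, each cylinder
is a lift of the conormal of a strand of $B_{k'}$, with boundary over the unit
disk. By uniqueness of lifts, it is the conormal of the same strand of
$B_{k'}\subset I\times\CC$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.braids}}

By Section~\ref{ssec.sutured} we may assume that $B=B_k$ and $B'=B_{k'}$, and
that their conormals are isotopic rel $\dd$. The two cylinders pair up the four
boundary circles. This pairing is constant during the isotopy, and it records
the permutation of the braid. So $k-k'=2\ell$ for some integer $\ell$.

If $\Si=S^2$ we are done. Indeed, the space of ordered pairs of distinct points
of $S^2$ deformation retracts onto the antipodal pairs. It is thus simply
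connected, and the pure braid $\sigma^2$ is trivial.

Otherwise, Lemma~\ref{lem.lift} gives an isotopy $\La_s$ rel $\dd$ from
$\La_{B_k}$ to $\La_{B_{k'}}$ over $I\times\CC\subset\RR\times\CC=\RR^3$. By
compactness, it takes place over a solid cylinder $Z=I\times D'$, with
$D'\subset\CC$ a large disk. Let $A$ consist of a copy of $B_{-k'}$ placed in
$[1,3]\times\CC$, followed by the two arcs of the usual braid closure, which
return from level $3$ to level $-1$ outside $Z$. Then $B_k\cup A$ and
$B_{k'}\cup A$ are smooth links: the closures of $\sigma^{2\ell}$ and of the
trivial 2-braid. Since $A$ meets $Z$ only at its four endpoints, and $\La_s$ is
constant near the boundary,
\[
\La_s\cup\La_A\subset ST^*\RR^3
\]
is a Legendrian isotopy between the conormals of these two links.

The second link is the two-component unlink. A smooth isotopy moves its
components to opposite sides of a plane, and its conormal follows by a
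Legendrian isotopy. The first link has two components, with linking number
$\pm\ell$. Theorem~\ref{thm.link} now gives $\ell=0$, that is, $k=k'$. \qed

\begin{rmk}
Apart from the case of the sphere, we only used that $\Si$ is covered by the
plane, so the proof also applies to the non-orientable surfaces with this
property. On the other hand, the argument only sees linking numbers. It does not
address the extension to arbitrary braids outlined in \cite[\S5.4]{Dat22}.
\end{rmk}

\end{document}
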